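\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Online Algorithms for Facility Leasing\\ and Sum-Radii Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Facility leasing and sum-radii clustering are metric covering problems in which an online algorithm has to choose both the location and the size of each purchase. In the first, facilities are leased for one of $K$ durations and $n$ clients arrive over time. In the second, $n$ arriving points have to be covered by balls, each costing a fixed charge plus its radius. We determine the randomized competitive ratio of both problems in general metric spaces, up to constant factors.

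For facility leasing, we give an $O(\log n/\log\log n)$-competitive algorithm, for any number of lease types and arbitrary facility-dependent prices. This improves the $O(K\log n)$ bound of Nagarajan and Williamson [IPCO'08] and matches the lower bound for ordinary online facility location.

For sum-radii clustering, we give an $O(\log\log n)$-competitive algorithm. This closes the exponential gap left by Fotakis and Koutris [MFCS'12].

Both algorithms adapt the \emph{frequency reduction} technique of Khan et al.\ [SoCG'23] from geometric set cover to arbitrary metrics. We combine it with online rounding schemes that lose only a constant factor in cost.
\end{abstract}

\section{Introduction}

Facility leasing, introduced by Anthony and Gupta~\cite{AG}, is the version of facility location in which facilities are rented for a limited time. We are given a metric space with distance $d$, a finite set of facilities in it, and $K$ lease types with durations $\tau_1,\dots,\tau_K$. Leasing facility $z$ with type $k$ at time $t$ costs $f_z^k>0$ and keeps $z$ open during $[t,t+\tau_k)$. A sequence of $n$ clients arrives, each client $p$ with a location and a time $t_p$, in nondecreasing order of time. When $p$ arrives we may buy leases. We must then connect $p$ to an open facility, and we pay the distance to it. The goal is to minimize the total cost. Throughout the paper, $n$ is not known in advance and the adversary is oblivious.

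Two special cases are well understood. With a single lease type that never expires, we obtain online facility location~\cite{Mey01}, whose competitive ratio is $\Theta(\log n/\log\log n)$~\cite{Fot}. With a single location, we obtain the parking permit problem, whose ratio is $\Theta(K)$ for deterministic and $\Theta(\log K)$ for randomized algorithms~\cite{Mey05}. For the general problem, Nagarajan and Williamson~\cite{NW} gave a deterministic $O(K\log n)$-competitive algorithm. To our knowledge, no better bound in terms of $n$ and $K$ is known, even with randomization. In particular, it was open whether the uncertainty about place and the uncertainty about duration have to multiply.

A closely related problem is online sum-radii clustering. Here $n$ points of a metric space arrive one at a time. At any moment we may open a \emph{cluster}, which is a ball whose center and radius $r$ are fixed from then on, at cost $f+r$ for a given $f>0$. Every point must lie in an open cluster by the end of its round. Fotakis and Koutris~\cite{FK} showed that the deterministic ratio is $\Theta(\log n)$ and that the fractional version admits ratio $O(\log\log n)$. For randomized algorithms they left a gap between $\Omega(\log\log n)$ and $O(\log n)$.

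\subsection{Our results}

We close both gaps; see Table~\ref{tab}. Our starting point is the frequency reduction of Khan, Lonkar, Rahul, Subramanian and Wiese~\cite{KLRSW}. For covering points by boxes, they retain only a few extremal boxes in each cell of a multi-level decomposition. Every point is then left with polylogarithmically many options, while the optimum is approximately preserved. Hence an algorithm whose guarantee depends on the number of options can take over. General metrics have no suitable fixed decomposition, so we center the cells at the arriving requests.

\paragraph*{Online facility leasing}
In Section~\ref{sec:lease} we obtain ratio $O(\log n/\log\log n)$, independently of $K$. Thus, as a function of $n$, leasing facilities is no harder than buying them.

For each client, distance scale and price class, we retain only the \emph{longest} lease that is near enough and cheap enough. This leaves $O(\log n)$ options per scale, so multiplicative updates need to spend only $O(\log\log n)$ times the price of an optimal lease at each scale. However, $\Theta(\log n/\log\log n)$ scales are relevant, and we can afford only a constant per scale.

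To save the extra factor, we place a second, dyadic hierarchy on the scales themselves. A client invests at its own scale and at the ancestors of that scale, and each scale takes its initial weights from the next ancestor. Once an ancestor has identified the right price class, the scales below it need not search for it again. An ancestor can be misleading only if we have invested there in much more expensive leases, and we charge the resulting loss to that investment. Finally, we round online in layers of growing sampling rates. This loses a constant factor in the leasing cost. It loses more in the connection distances, but there the analysis has room to spare.

\paragraph*{Online sum-radii clustering}
In Section~\ref{sec:radii} we obtain ratio $O(\log\log n)$. Each point has $O(\log n)$ options, one per radius. We let the fractional solution grow well beyond feasibility, and we skip a sampled ball whenever a larger sampled ball is nearby. The probability of not being skipped decays exponentially in the mass of the larger balls, which cancels the excess.

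\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Problem & Previous ratio & New ratio & Lower bound\\
\hline\hline
Facility leasing & $O(K\log n)$ \cite{NW} & $O(\log n/\log\log n)$ [Thm \ref{thm:lease}] & $\Omega(\log n/\log\log n)$ \cite{Fot}\\
\hline
Sum-radii clustering & $O(\log n)$ \cite{FK} & $O(\log\log n)$ [Thm \ref{thm:radii}] & $\Omega(\log\log n)$ \cite{FK}\\
\hline
\end{tabular}
\caption{Competitive ratios in general metrics. The previous ratios are achieved deterministically. The new ratios and the lower bounds are for randomized algorithms.}
\label{tab}
\end{table}

\subsection{Other related work}

Offline, both problems admit constant-factor approximations~\cite{NW,CP}. Abshoff et al.~\cite{Abs} studied online set cover leasing. They also gave a ratio for facility leasing that depends on the longest duration instead of $n$, which is incomparable to ours. On the line, sum-radii clustering has a constant competitive ratio~\cite{CEIL}.

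We use several known tools. Multiplicative updates for online covering are due to Alon et al.~\cite{AAABN}. The update in Section~\ref{sec:radii} is essentially the fractional algorithm of~\cite{FK} with a later stopping rule. Aligning leases to nested intervals is due to Meyerson~\cite{Mey05}. Balancing the two kinds of cost with scales of polylogarithmic ratio is familiar from online facility location~\cite{Fot}.

Repairing the failures of a random sample by further sampling goes back to Chazelle and Friedman~\cite{CF}. Our rounding guarantee is in the spirit of quasi-uniform sampling~\cite{Var,CGKS}. Online rounding schemes of this kind were recently given for weighted geometric hitting set by Bhore, Gupta and Kumar~\cite{BGK} and by Hathcock et al.~\cite{HSUZ}, with a loss of $O(\log\log n)$. Our upper bounds do not rely on any of the cited theorems.

\section{Online facility leasing}\label{sec:lease}

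This section proves our main theorem. Logarithms are binary.

\begin{theorem}\label{thm:lease}
Online facility leasing admits a randomized $O(\log n/\log\log n)$-competitive algorithm in every metric space. The hidden constant does not depend on the number of lease types, their durations, or the prices.
\end{theorem}

\paragraph*{Dyadic leases}
Let $\bar\tau_k$ be the largest power of two not exceeding $\tau_k$. From now on, a \emph{lease} $o$ consists of a facility $z$, a type $k$ and an interval $I(o)=[q\bar\tau_k,(q+1)\bar\tau_k)$ with $q\in\Z$. Its \emph{price} $c(o)=2^{j(o)}$ is $f_z^k$ rounded up to a power of two, and $j(o)$ is its \emph{class}. It is \emph{active} at the times in $I(o)$. Distances to $o$ are measured from $z$. Any two of these intervals are nested or disjoint.

Buying an active lease can be simulated by an original lease that starts at the current time. Conversely, an original lease is covered by three dyadic ones. Hence the optimum grows by a factor of at most $6$, and we write $\OPT$ for the new optimum. The cost of serving a client $p$ \emph{alone} is
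\[
\alpha_p=\min\{c(o)+d(p,o): t_p\in I(o)\},\qquad\text{and}\qquad 0<\alpha_p\le\OPT .
\]

\paragraph*{Parameters}
Until Section~\ref{sec:final} we assume that a bound $N\ge n$ is given, and that $N$ exceeds a sufficiently large absolute constant. Put
\[
D=\frac{\log N}{\log\log N},\qquad b=\lceil(\log N)^{1/4}\rceil\ge24,\qquad L=\lceil\log N\rceil+2 .
\]
Let $G=2^h$ be the least power of two that is at least $\sqrt{\log N}$. Let $M$ be the least integer with $16^M\ge\ln N$, and put $\Lambda=64\cdot2^M=O((\log N)^{1/4})$. Then
\begin{equation}\label{eq:par}
\log_bN=O(D),\qquad \Lambda b=O(D),\qquad G\log L=O(D),\qquad (h+1)^2\log L=O(G).
\end{equation}

\subsection{A fractional solution with bounded frequency}\label{sec:frac}

The fractional solution is a growing set of \emph{tokens}. A token $a$ has a \emph{scale} $\sigma\in\Z$, a \emph{class} $j(a)$, a \emph{mass} $m(a)>0$, and a \emph{site}, which is the location of the client that created it. Distances to a token are measured from its site. The token also names a lease $o(a)$ of class at most $j(a)$, which lies within distance $2b^\sigma$ of the site and is active when $a$ is created. We write $I(a)=I(o(a))$, and $a$ is active whenever $o(a)$ is.

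A token of scale $\sigma$ is currently \emph{heavy} if the active tokens of scale $\sigma$ within distance $12b^\sigma$ of it have total mass at least $1$. A client is \emph{supplied at scale $s$} if some heavy token of scale at most $s$ lies within distance $8b^s$ of it.

When a client $p$ arrives, we do the following. All quantities refer to the tokens that exist before $p$.
\begin{enumerate}
\item \emph{Scale and budget.} Let $s_p$ be the largest integer $s$ such that $\Lambda b^s<\alpha_p$ and $p$ is not supplied at scale $s$. It exists because there are finitely many tokens. The \emph{budget} of $p$ is
\[
y_p=\min\{\alpha_p,\Lambda b^{s_p+1}\}.
\]
\item \emph{Targets.} For $i=0,\dots,h$, let $s_{p,i}=2^i\lceil s_p/2^i\rceil$.
\item \emph{Profiles.} For $i=0,\dots,h$, list the active tokens of scale $s_{p,i}$ within distance $4b^{s_{p,i}}$ of $p$ in order of nonincreasing interval length. Take the first two units of mass from this list, splitting a token if necessary. If the list has less mass, take all of it. Let $u_{p,i}(j)$ be the amount taken from tokens of class $j$. Put $u_{p,h+1}\equiv0$ and
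\[
w_{p,i}(j)=\frac1L+u_{p,i}(j)+\sum_{r\ge0}\frac{u_{p,i+1}(j+r)}{(r+1)^2}.
\]
\item \emph{New tokens.} Let $J_p=\{j\in\Z:\alpha_p/2\le2^j\le N\alpha_p\}$. For each $i\in\{0,\dots,h\}$ and $j\in J_p$, consider the active leases of class at most $j$ within distance $2b^{s_{p,i}}$ of $p$. If there are any, choose one with the longest interval. Create for it a token at $p$ of scale $s_{p,i}$, class $j$ and mass
\[
\frac{y_p}{2^{j+1}(i+1)^2}\;w_{p,i}(j).
\]
\end{enumerate}
Step 4 is the frequency reduction: a client considers at most $|J_p|\le L$ leases per target, however large $K$ is. The entire process is deterministic. Define
\[
Y=\sum_p y_p,\qquad \Phi=\sum_a2^{j(a)}m(a).
\]

\begin{lemma}\label{lem:frac}
We have $\Phi\le6Y$.
\end{lemma}
\begin{proof}
Every profile has total mass at most $2$, so $\sum_{j\in J_p}w_{p,i}(j)\le1+2+2\cdot\pi^2/6<7$. The tokens of $p$ therefore add at most $\frac72\,y_p\sum_{i\ge0}(i+1)^{-2}<6y_p$ to $\Phi$.
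\end{proof}

\subsection{Online rounding}\label{sec:round}

Each scale $\sigma$ is rounded separately, in \emph{layers} $\ell=0,\dots,M$. Put
\[
\theta_\ell=1-2^{-\ell},\qquad \lambda_\ell=2^{\ell+1}16^\ell,\qquad \rho_\ell=24\cdot2^{M-\ell}\,b^\sigma .
\]
When a token $a$ is created, it becomes \emph{$\ell$-marked} with probability $1-e^{-\lambda_\ell m(a)}$, independently for all tokens and layers.

Let $W_\ell(a)$ be the current set of tokens that have the same scale as $a$, lie within distance $\rho_\ell$ of $a$, and have intervals containing $I(a)$. An active token $a$ becomes \emph{$\ell$-ripe} at the first moment when $W_\ell(a)$ has mass at least $\theta_\ell$, and it stays so forever. In particular, every token is $0$-ripe from its creation. A token is \emph{$\ell$-successful} if it is both $\ell$-ripe and $\ell$-marked.

After a client has created its tokens, we update ripeness for $\ell=0,\dots,M$, in this order. Whenever a token $a$ becomes $\ell$-successful, we buy $o(a)$, unless $\ell\ge1$ and $W_\ell(a)$ contains an $(\ell-1)$-successful token. Note that the moments of ripening do not depend on the marks.

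\begin{lemma}\label{lem:ripe}
Fix a moment at which $\ell$-ripeness is up to date. Let $W$ be a set of active tokens of one scale, chosen independently of the marks, with diameter at most $\rho_\ell$ and mass at least $\theta_{\ell+1}$. The probability that $W$ contains no $\ell$-successful token is at most $e^{-16^\ell}$.
\end{lemma}
\begin{proof}
The intervals of the tokens in $W$ share a point, so they are nested. Sort $W$ by nonincreasing interval length. For $a\in W$, the prefix that ends with $a$ is a subset of $W_\ell(a)$. Hence $a$ is $\ell$-ripe whenever this prefix has mass at least $\theta_\ell$. The other tokens of $W$ have total mass at most $\theta_\ell$. So the $\ell$-ripe tokens of $W$ have mass at least $\theta_{\ell+1}-\theta_\ell=2^{-\ell-1}$. None of them is $\ell$-marked with probability at most $\exp(-\lambda_\ell2^{-\ell-1})=e^{-16^\ell}$.
\end{proof}

\paragraph*{Serving a client}
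We serve $p$ right after computing $y_p$. If a bought active lease lies within distance $y_p$ of $p$, we connect $p$ to it. Otherwise we serve $p$ alone, at cost $\alpha_p$. The solution is therefore always feasible.

\begin{lemma}\label{lem:round}
The expected cost of the algorithm is at most $O(Y)+\OPT$.
\end{lemma}
\begin{proof}
We first bound the cost of the leases bought through tokens. Suppose that $a$ becomes $\ell$-ripe, where $\ell\ge1$. At that moment $W_\ell(a)$ consists of active tokens, has diameter at most $2\rho_\ell=\rho_{\ell-1}$, and has mass at least $\theta_\ell$. By Lemma~\ref{lem:ripe} and the independence of the layers, $a$ causes a purchase in layer $\ell$ with probability at most $\lambda_\ell\,m(a)\,e^{-16^{\ell-1}}$. Including layer $0$, the expected number of purchases caused by $a$ is at most
\[
m(a)\Big(2+\sum_{\ell\ge1}2^{\ell+1}16^\ell e^{-16^{\ell-1}}\Big)=O(m(a)).
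\]
So these purchases cost $O(\Phi)=O(Y)$ in expectation.

Next we claim that for every $\ell$-successful token $a$, we have bought the lease of some token $a'$ of the same scale with $I(a')\supseteq I(a)$ and $d(a,a')\le\rho_1+\dots+\rho_\ell$. This follows by induction on $\ell$: either $o(a)$ was bought, or $W_\ell(a)$ contained an $(\ell-1)$-successful token.

Now consider a client $p$. If $y_p=\alpha_p$, serving it costs at most $y_p$. Otherwise, put $s=s_p+1$. Then $y_p=\Lambda b^s<\alpha_p$, so $p$ is supplied at scale $s$ by the maximality of $s_p$. Take a heavy token of scale $\sigma\le s$ within distance $8b^s$ of $p$. The active tokens of scale $\sigma$ within distance $12b^\sigma$ of it have diameter at most $\rho_M$ and mass at least $1$. By Lemma~\ref{lem:ripe}, one of them is $M$-successful with probability at least $1-1/N$. In that case the claim gives a bought active lease whose distance from $p$ is at most
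\[
8b^s+12b^\sigma+24\cdot2^Mb^\sigma+2b^\sigma\le\Lambda b^s=y_p .
\]
So serving $p$ costs at most $y_p+\alpha_p/N$ in expectation. These bounds sum to at most $Y+\OPT$.
\end{proof}

\subsection{Bounding the total budget}

It remains to show that $Y=O(D)\cdot\OPT$. Fix an optimal solution with set of leases $O$, and let $o_p^*$ be the lease to which it connects $p$. We call $p$ \emph{far} if $d(p,o_p^*)>b^{s_p}$, and \emph{near} otherwise. A far client has $y_p\le\Lambda b\cdot d(p,o^*_p)$. By~\eqref{eq:par}, the far clients contribute $O(D)\cdot\OPT$ to $Y$.

\paragraph*{Reference leases}
\emph{Block} $\beta\in\Z$ consists of the scales $(\beta-1)G+1,\dots,\beta G$. We put $R_\beta=b^{\beta G}$. All targets of a client $p$ lie in the same block as $s_p$, which we call the block of $p$.

We simplify $O$ as we move from fine blocks to coarse ones. For the lowest block of any client, let $O_\beta=O$. Given $O_\beta$, scan its leases in order of nonincreasing interval length. Each lease $o$ receives a \emph{successor} by the first rule that applies.
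\begin{enumerate}
\item[(a)] Some lease $o'$ has already been declared stable in this scan and satisfies $j(o')=j(o)$, $I(o')\supseteq I(o)$ and $d(o,o')\le12R_\beta$. Then $o'$ is the successor.
\item[(b)] Some lease $o'$, not necessarily in $O_\beta$, satisfies $j(o')<j(o)$, $I(o')\supseteq I(o)$ and $d(o,o')\le12R_\beta$. Then $o'$ is the successor.
\item[(c)] Otherwise $o$ is declared \emph{stable in block $\beta$} and is its own successor.
\end{enumerate}
Let $O_{\beta+1}$ be the set of successors, and continue up to the highest block of any client. Let $U_\beta\subseteq O_\beta$ be the set of leases that are not stable in block $\beta$, and let $O^+=\bigcup_\beta O_\beta$. For a near client $p$ in block $\beta$, following successors from $o^*_p$ leads to a lease $o_p\in O_\beta$, which we call its \emph{reference lease}. For a set of leases, $c(\cdot)$ denotes the total price.

\begin{lemma}\label{lem:ref}
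We have $\sum_\beta c(U_\beta)\le2\,\OPT$ and $c(O^+)\le2\,\OPT$. Every near client $p$ satisfies
\[
t_p\in I(o_p),\qquad d(p,o_p)\le2b^{s_p},\qquad \alpha_p/2\le c(o_p)\le\OPT .
\]
\end{lemma}
\begin{proof}
Rule (a) removes a lease, and rule (b) replaces it by one of at most half the price. Hence $c(O_{\beta+1})\le c(O_\beta)-c(U_\beta)/2$, which gives the first bound. New leases arise only from rule (b), so $c(O^+)\le c(O)+\frac12\sum_\beta c(U_\beta)\le2\,\OPT$.

Passing to a successor never shrinks the interval and never raises the price. If $p$ is in block $\beta$, then $b^{s_p}\ge bR_{\beta-1}$ and
\[
d(p,o_p)\le b^{s_p}+12\sum_{\beta'<\beta}R_{\beta'}\le b^{s_p}+24R_{\beta-1}\le2b^{s_p}.
\]
Finally, $\alpha_p\le c(o_p)+2b^{s_p}\le c(o_p)+2\alpha_p/\Lambda$, so $c(o_p)\ge\alpha_p/2$.
\end{proof}

The near clients with $y_p<c(o_p)/N$ contribute at most $\OPT$ to $Y$. We call the remaining near clients \emph{main}. A main client $p$ with reference lease $o$ satisfies $\alpha_p/2\le c(o)\le Ny_p\le N\alpha_p$, so $j(o)\in J_p$. Moreover,
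\[
\frac{c(o)}{N\Lambda b}\le b^{s_p}<\frac{2c(o)}{\Lambda}.
\]
By~\eqref{eq:par}, the main clients with reference lease $o$ therefore lie in only $O(D/G)$ blocks. We call these the \emph{blocks of $o$}.

\paragraph*{Multiplicative growth}
Let $p$ be a main client. Consider the list formed for index $i$ in Step 3. Its tokens whose intervals contain $I(o_p)$ form a prefix of the list, because all intervals involved contain $t_p$. We say that index $i$ is \emph{full} for $p$ if this prefix has mass at least $2$. Index $0$ is never full. Indeed, any token of such a prefix would be heavy, and $p$ would be supplied at scale $s_p$.

\begin{lemma}\label{lem:grow}
Fix a lease $o$, an index $i$, a scale $\sigma$ and a number $\eta>0$. Let $Q$ be a set of main clients such that every $p\in Q$ has $o_p=o$ and $s_{p,i}=\sigma$, index $i$ is not full for $p$, and $w_{p,i}(j(o))\ge u_{p,i}(j(o))+\eta$. Then
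\[
\sum_{p\in Q}y_p\le2c(o)\,(i+1)^2\,\big(1+\log(1+2/\eta)\big).
\]
\end{lemma}
\begin{proof}
For every $p\in Q$, the lease $o$ is among those considered in Step 4 for index $i$ and class $j(o)$. So $p$ creates a token for this pair. Since the longest lease is chosen, the interval of this token contains $I(o)$. Its mass is $\delta_p\,w_{p,i}(j(o))$, where
\[
\delta_p=\frac{y_p}{2c(o)(i+1)^2}\le1 .
\]
Let $x$ be the total mass of these tokens over the members of $Q$ that precede $p$. Any two members of $Q$ are within distance $4b^\sigma$, so all these tokens belong to the prefix considered above. As index $i$ is not full, the whole prefix is taken into the profile. Thus $x\le u_{p,i}(j(o))$ and $x<2$.

It follows that $p$ multiplies $x+\eta$ by at least $1+\delta_p\ge2^{\delta_p}$. This quantity starts at $\eta$, and it is below $2+\eta$ when the last member of $Q$ arrives. Hence $\sum_{p\in Q}\delta_p\le1+\log(1+2/\eta)$.
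\end{proof}

The hypothesis on $w_{p,i}$ always holds with $\eta=1/L$. Applying the lemma with $i=0$ to each scale of a block gives the following crude bound, for every lease $o$ and block $\beta$:
\begin{equation}\label{eq:crude}
\sum\{y_p: p\text{ is main, }o_p=o,\ p\text{ is in block }\beta\}=O(G\log L)\cdot c(o).
\end{equation}

\paragraph*{Exceptional clients}
A token is \emph{old for $o$} if it was created before the start of $I(o)$ and its interval contains $I(o)$. Let $\sigma_0(o)$ be the least scale $\sigma$ such that the tokens of scale $\sigma$ that are old for $o$ and lie within distance $6b^\sigma$ of $o$ have mass at least $1$. If there is no such scale, let $\sigma_0(o)=\infty$. A main client $p$ in block $\beta$ is \emph{exceptional} if $o_p\in U_\beta$, or if $\sigma_0(o_p)$ lies in block $\beta$. Otherwise it is \emph{regular}.

\begin{lemma}\label{lem:exc}
The exceptional clients contribute $O(D)\cdot\OPT$ to $Y$. If $p$ is regular, then every scale in the block of $p$ is smaller than $\sigma_0(o_p)$.
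\end{lemma}
\begin{proof}
By~\eqref{eq:crude} and Lemma~\ref{lem:ref}, the exceptional clients contribute at most
\[
O(G\log L)\Big(\sum_\beta c(U_\beta)+c(O^+)\Big)=O(D)\cdot\OPT .
\]
For the second statement, it suffices to show that $s_p<\sigma_0(o_p)$. Suppose not, and put $\sigma=\sigma_0(o_p)$. The old tokens that define $\sigma$ exist and are active when $p$ arrives, and they are pairwise within distance $12b^\sigma$. So each of them is heavy. Each also lies within distance $6b^\sigma+2b^{s_p}\le8b^{s_p}$ of $p$. Then $p$ is supplied at scale $s_p$, which is a contradiction.
\end{proof}

\paragraph*{Regular clients}
For these clients we use the weights inherited from the next target.

\begin{lemma}\label{lem:reg}
The regular clients contribute at most $O(D)\cdot\OPT+Y/2$ to $Y$.
\end{lemma}
\begin{proof}
For a regular client $p$, let $i(p)$ be the least $i<h$ such that index $i+1$ is full for $p$. If there is none, let $i(p)=h$. Since index $0$ is never full, index $i(p)$ is not full in either case.

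\emph{Clients with $i(p)=h$.} The target $s_{p,h}$ is the last scale in the block of $p$. By Lemma~\ref{lem:grow} with $\eta=1/L$, the clients with a given reference lease $o$ and a given block contribute $O((h+1)^2\log L)\,c(o)=O(G)\,c(o)$. Summing over the $O(D/G)$ blocks of $o$ and over $o\in O^+$ gives $O(D)\cdot\OPT$.

\emph{Clients with $i(p)<h$.} We assign such a client to the pair $(o,\sigma)$, where $o=o_p$ and $\sigma=s_{p,i(p)+1}$. Then $\sigma$ lies in one of the blocks of $o$, and $o$ is stable in this block. Below we consider only pairs to which some client is assigned.

Let $A(o,\sigma)$ be the set of all tokens of scale $\sigma$, over the entire run, that are created at a time in $I(o)$ and lie within distance $6b^\sigma$ of $o$. Let $r(o,\sigma)$ be the least integer $r\ge0$ such that the tokens in $A(o,\sigma)$ of class greater than $j(o)+r$ have mass at most $1/2$.

Consider a client $p$ assigned to $(o,\sigma)$. Write $i=i(p)$ and $r=r(o,\sigma)$, and let $\beta$ be the block of $p$. Index $i+1$ is full. So the profile $u_{p,i+1}$ takes exactly two units of mass, all from tokens whose intervals contain $I(o)$. These tokens have three properties.
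\begin{itemize}
\item They lie within distance $4b^\sigma+2b^{s_p}\le6b^\sigma$ of $o$.
\item Their classes are at least $j(o)$. Indeed, their leases lie within distance $8b^\sigma\le12R_\beta$ of $o$ and have intervals containing $I(o)$, and rule (b) did not apply to $o$.
\item Those that are old for $o$ have mass less than $1$, by Lemma~\ref{lem:exc}. The others belong to $A(o,\sigma)$.
\end{itemize}
Hence at least half a unit of the profile has a class between $j(o)$ and $j(o)+r$. Consequently,
\[
w_{p,i}(j(o))\ge u_{p,i}(j(o))+\frac{1}{2(r+1)^2}.
\]

Let $\nu(\sigma)$ be the largest $\nu\le h$ such that $2^\nu$ divides $\sigma$. We have $i+1\le\nu(\sigma)$ and $s_{p,i}\in\{\sigma-2^i,\sigma\}$. Split the clients assigned to $(o,\sigma)$ according to $i$ and $s_{p,i}$, and apply Lemma~\ref{lem:grow} to each part. Since $1+\log(1+4(r+1)^2)\le4(r+1)$, these clients contribute at most
\begin{equation}\label{eq:pair}
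\sum_{i<\nu(\sigma)}2\cdot8c(o)(i+1)^2(r+1)\le16\,c(o)\,\nu(\sigma)^3(r+1)\le8c(o)\,\nu(\sigma)^6+8c(o)\,(r+1)^2 .
\end{equation}

Within one block, $\sum_\sigma\nu(\sigma)^6\le G\sum_{\nu\ge1}\nu^62^{-\nu}=O(G)$. So the first terms of~\eqref{eq:pair} sum to $O(D)\,c(O^+)=O(D)\cdot\OPT$ over all pairs. The same holds for the second terms of the pairs with $r(o,\sigma)\le20$, because the blocks of $o$ contain $O(D)$ scales.

It remains to pay for the second terms of the pairs with $r=r(o,\sigma)>20$. By the minimality of $r$, the tokens in $A(o,\sigma)$ of class at least $j(o)+r$ have mass more than $1/2$. With $g(q)=(q+1)^22^{-q}$, this gives
\[
8c(o)(r+1)^2\le16\sum_{\substack{a\in A(o,\sigma)\\ j(a)-j(o)>20}}2^{j(a)}m(a)\;g\big(j(a)-j(o)\big).
\]
A token $a$ determines $\sigma$, and hence the block $\beta$. We claim that $a$ lies in $A(o,\sigma)$ for at most one lease $o$ of each class that is stable in block $\beta$. Two such leases would be within distance $12b^\sigma\le12R_\beta$. Their intervals would be nested, since both contain the creation time of $a$. So rule (a) would apply to the one scanned later, and it would not be stable.

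By this claim and Lemma~\ref{lem:frac}, the remaining terms sum to at most
\[
16\,\Phi\sum_{q>20}g(q)\le96\,Y\cdot10^{-3}\le Y/2 .\qedhere
\]
\end{proof}

\subsection{The final algorithm}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:lease}]
Every client is far, near but not main, exceptional, or regular. Adding the four bounds gives $Y\le O(D)\cdot\OPT+Y/2$, and so $Y=O(D)\cdot\OPT$. By Lemma~\ref{lem:round}, the expected cost is $O(D)\cdot\OPT$ when $N\ge n$ is given.

If $n$ is unknown, let $N_0$ be a sufficiently large constant and let $N_q=N_0^{2^q}$. In phase $q=0,1,\dots$, we run a fresh copy of the algorithm with $N=N_q$ on the next $N_q$ clients. The optimum for the clients of one phase is at most $\OPT$. So phase $q$ costs $O(2^q/(q+1))\cdot\OPT$ in expectation, and the sum is within a constant factor of its last term. If the last phase is $q\ge1$, then $N_q=N_{q-1}^2\le n^2$. The theorem follows.
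\end{proof}

The algorithm uses polynomially many arithmetic operations and coin flips per client. Its ratio is optimal. Fotakis~\cite{Fot} proved that every randomized algorithm for online facility location has ratio $\Omega(\log n/\log\log n)$ against an oblivious adversary, even with uniform facility costs. That problem is the special case of one lease type that outlasts the input.

\section{Online sum-radii clustering}\label{sec:radii}

Here an increase in the radii is an increase in the cost. The factor $2^M$ lost in Section~\ref{sec:round} is therefore too large, and we round differently.

Scale the distances so that $f=1$. Suppose first that a bound $N\ge\max\{n,4\}$ is given. Put $L=\lceil\log N\rceil+1$, and call $0,\dots,L-1$ the \emph{levels}. A \emph{cluster of level $j$} is a closed ball $B(p,2^{j+2})$ around an input point $p$. It costs at most $5\cdot2^j$. In this section a token $a$ has only a site, a level $j(a)$ and a mass $m(a)$. Let $x_j(p)$ be the current mass of the tokens of level $j$ within distance $2^{j+1}$ of $p$.

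When a point $p$ arrives, we repeat the following \emph{step} as long as $x_j(p)<1$ holds for all levels $j$.
\begin{enumerate}
\item For all levels $j$ simultaneously, create a token at $p$ of level $j$ and mass $2^{-j}(x_j(p)+1/L)$.
\item \emph{Mark} each new token $a$ independently with probability $1-e^{-m(a)}$.
\item Declare the new token of level $j$ \emph{blocked} if, for some $i>j$, a marked token of level $i$ from an earlier step lies within distance $2^{i+1}$ of $p$.
\item For each new token that is marked and not blocked, open the cluster of its level around $p$.
\end{enumerate}
Every step adds at least $1/L$ to $x_0(p)$, so the loop ends, and then $x_j(p)\ge1$ for some $j$. If $p$ is still uncovered, we open the cluster of this level around $p$ as a \emph{backup}. Hence the solution is feasible. The sequence of steps and the masses do not depend on the marks. Let $T$ be the total number of steps.

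\begin{lemma}\label{lem:steps}
We have $T\le2(1+\log(L+1))\cdot\OPT$.
\end{lemma}
\begin{proof}
Consider a cluster of radius $r$ in an optimal solution. We have $r<n$, since $n$ clusters of radius zero would be cheaper otherwise. Let $j\ge0$ be the least integer with $r\le2^j$. Then $j$ is a level, and $2^j\le2(1+r)$.

Let $x$ be the mass of the tokens of level $j$ created so far by points of this cluster. Every point $p$ of the cluster has $x_j(p)\ge x$. So a step of $p$ happens only when $x<1$, and it multiplies $x+1/L$ by at least $1+2^{-j}\ge2^{2^{-j}}$. The points of the cluster therefore perform at most $2^j\log(L+1)+1$ steps. Summing over the optimal clusters proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cover}
If a token of level $j$ at $q$ is marked or blocked, then some open cluster contains $B(q,2^{j+2})$.
\end{lemma}
\begin{proof}
We use induction on the steps. If the token is marked and not blocked, we open this very ball. If it is blocked by a marked token of level $i>j$ at $q'$, then
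\[
B(q,2^{j+2})\subseteq B(q',2^{i+1}+2^{j+2})\subseteq B(q',2^{i+2}),
\]
and the induction hypothesis applies to the latter token.
\end{proof}

\begin{lemma}\label{lem:cost}
The expected cost of the algorithm is at most $26\,T$.
\end{lemma}
\begin{proof}
Let $Z=\sum2^{j(a)}m(a)$, where the sum runs over the tokens that are not blocked. The mark of a token is independent of whether it is blocked. So the clusters opened during the steps cost at most $5\,\E[Z]$ in expectation.

Consider a backup of level $j$ at $p$. Call the tokens counted in $x_j(p)$ at that moment its \emph{witnesses}. They have mass at least $1$. None of them is blocked, since otherwise $p$ would be covered by Lemma~\ref{lem:cover}. Two backups cannot share a witness, since the later center would lie within distance $2^{j+2}$ of the earlier one and would be covered. So the backups cost at most $5Z$.

Finally, fix a step at a point $p$. Let $x_j=x_j(p)<1$ be the values at its start, and put $S_j=\sum_{i\ge j}x_i$. The new token of level $j$ is not blocked with probability $e^{-S_{j+1}}$. For $x\in[0,1]$ we have $x\le\frac{e}{e-1}(1-e^{-x})$. Hence the step contributes to $\E[Z]$ exactly
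\[
\sum_{j=0}^{L-1}\Big(x_j+\frac1L\Big)e^{-S_{j+1}}\le1+\frac{e}{e-1}\sum_{j=0}^{L-1}\big(e^{-S_{j+1}}-e^{-S_j}\big)\le1+\frac{e}{e-1}<2.6 .
\]
The total expected cost is thus at most $10\,\E[Z]\le26\,T$.
\end{proof}

Lemmas~\ref{lem:steps} and~\ref{lem:cost} give ratio $O(\log\log N)$. If $n$ is unknown, we restart in phases as in Section~\ref{sec:final}, now with $\log\log N_q=2^q$. Phase $q$ costs $O(2^q)\cdot\OPT$ in expectation. If the last phase is $q\ge1$, then $2^q\le2\log\log n$. We have proved the following.

\begin{theorem}\label{thm:radii}
Online sum-radii clustering admits a randomized $O(\log\log n)$-competitive algorithm in every metric space.
\end{theorem}

This ratio is also optimal: Fotakis and Koutris~\cite{FK} proved that every randomized algorithm has ratio $\Omega(\log\log n)$, already in tree metrics.

\section{Future work}

Our results settle the randomized ratios as functions of $n$. We leave the following questions open.
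\begin{enumerate}
\item Is there a deterministic $O(K+\log n)$-competitive algorithm for facility leasing? Our fractional solution is deterministic, but the $\Omega(K)$ bound of~\cite{Mey05} shows that the rounding cannot be derandomized without loss.
\item Can the rounding of Section~\ref{sec:round} be made to lose only a constant factor in the distances as well as in the cost?
\item Does the hierarchy on scales improve other leasing problems, such as connected facility leasing?
\end{enumerate}

\end{document}
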